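\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{On Dual $G$-sets and Isospectrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Parzanchevski: a faithful action of a finite non-cyclic group on a compact connected Riemannian manifold (or orbifold) yields two unions of quotients which are isospectral but not isometric. A single construction serves all groups, and its transplantation is the discrete Fourier transform. No character theory and no structure theory of finite groups is used.
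\end{abstract}

\section{Introduction}

Riemannian manifolds whose Laplacians have the same eigenvalues, with the same multiplicities, are called \emph{isospectral}. Many of the examples showing that one cannot hear the shape of a drum \cite{Kac,GWW} come from Sunada's method \cite{Sun}, which compares two quotients of one manifold. That method needs a rather special group. Parzanchevski \cite{Par} found that if disjoint unions of quotients are allowed, then any non-cyclic group will do. We give a simpler proof of his theorem (Corollary~\ref{cor:main}):

\begin{quote}
For every faithful isometric action of a finite non-cyclic group $G$ on a compact connected Riemannian manifold or orbifold $M$, there are subgroups $H_1,\dots,H_r$ and $K_1,\dots,K_r$ of $G$ for which $\bigsqcup_i M/H_i$ and $\bigsqcup_i M/K_i$ are isospectral and not isometric.
\end{quote}

The problem is to find two $G$-sets with isomorphic permutation representations and different orbit sizes. In \cite{Par} such pairs are found by character computations for $(\Z/p\Z)^2$ and for the non-abelian groups of order $pq$. They are then carried to all non-cyclic groups by means of subquotients, Sylow and Frattini subgroups, and Zassenhaus' classification of the groups with cyclic Sylow subgroups.

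The shortest alternative we know of starts from Artin's induction theorem, which gives $|G|\cdot\mathbf 1=\sum_C n_C\Ind_C^G\mathbf 1$ with $C$ cyclic and $n_C\in\Z$; see Bartel and Dokchitser \cite[\S2]{BD}, and the related identities of Kani and Rosen \cite{KR}. Moving the negative terms to the left produces a suitable pair. On this route one has to establish the identity, for instance by M\"obius inversion, and then appeal to character theory to turn it into an isomorphism. (That every non-cyclic group has non-isomorphic actions with the same character goes back to Burnside \cite[\S217]{Bur}; see \cite{Kov}.)

We avoid both steps by writing down the two sets and the isomorphism. Put $n=|G|$ and $\Z_m=\Z/m\Z$, and consider
\[
\{\text{functions }G\to\Z_m\text{ with sum }0\}
\quad\text{and}\quad
\{\text{functions }G\to\Z_m\}/\text{constants}.
\]
These are dual abelian groups, so the Fourier transform identifies their permutation representations. The fixed points of the first are the homomorphisms $\Z_n\to\Z_m$, and those of the second are the homomorphisms $G\to\Z_m$. If the two counts agree for all $m$, then $G$ is cyclic. This is the whole argument. The only algebra it needs is the sum of the powers of a root of unity and the list of subgroups of $\Z_m$.

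Several ideas are borrowed. Transplantation is due to Buser \cite{Bus} and B\'erard \cite{Ber}, and Proposition~\ref{prop:geom}, which we prove for completeness, is from \cite{Par}. That a finite module and its dual have isomorphic permutation representations is classical: it is a case of Brauer's permutation lemma \cite[Theorem~6.32]{Isa}, and it underlies the point--line pair used in \cite{GWW}. Passing from counts of homomorphisms to counts of surjections is in the manner of Lov\'asz \cite{Lov}. Our contribution is the observation that the dual pair above detects every non-cyclic group; we have not found it elsewhere.

\subsection{Example}

Take $G=\Z_2\times\Z_2$ and $m=2$, and regard functions $G\to\Z_2$ as subsets of $G$. The first set consists of the eight subsets of even size. Two of them, $\varnothing$ and $G$, are fixed, and the rest are the cosets of the three subgroups $H_1,H_2,H_3$ of order two. The second set consists of the eight subsets up to complement. The classes of $\varnothing,H_1,H_2,H_3$ are fixed, and the singletons form a free orbit. The Fourier matrix is the $8\times8$ Hadamard matrix $\bigl((-1)^{|x\cap y|}\bigr)$. After two copies of $M/G$ are removed from each side, the resulting isospectral pair is
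\[
M/H_1\sqcup M/H_2\sqcup M/H_3
\qquad\text{and}\qquad
M\sqcup M/G\sqcup M/G.
\]
For the square torus with its half-period translations, this is the pair of Doyle and Rossetti \cite{DR} with which \cite{Par} begins.

\medskip

Section~\ref{sec:sets} fixes the terminology, and Section~\ref{sec:spec} passes from $G$-sets to spectra. Section~\ref{sec:con} contains the construction and the main results. Section~\ref{sec:gen} collects remarks which the proof does not need.

\section{$G$-sets}\label{sec:sets}

From now on $G$ is a finite group with identity $e$, and a \emph{$G$-set} is a finite set with a left action of $G$. We write $X^G$ for the set of points of $X$ fixed by all of $G$, that is, the orbits of size one.

\begin{defn}
A \emph{transplantation matrix} from a $G$-set $X$ to a $G$-set $Y$ is an invertible complex matrix $A=(a_{y,x})_{y\in Y,\,x\in X}$ such that
\begin{equation}\label{eq:inv}
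a_{gy,gx}=a_{y,x}\qquad(g\in G,\ x\in X,\ y\in Y).
\end{equation}
Following \cite{Par}, we call the pair $X,Y$ \emph{unbalanced} if such a matrix exists and, for some $k$, the two sets have different numbers of orbits of size $k$.
\end{defn}

Condition \eqref{eq:inv} says that the linear map $A\colon\C[X]\to\C[Y]$ commutes with $G$. In particular, $A^{-1}$ is a transplantation matrix from $Y$ to $X$.

\section{Action and spectrum}\label{sec:spec}

Let $G$ act by isometries on a compact connected Riemannian manifold or orbifold $M$. If $M$ has a boundary, fix the Neumann or the Dirichlet condition on it. For a $G$-set $X$ put
\[
M\times_GX=(M\times X)/G,
\]
with $G$ acting diagonally. This is in general an orbifold, and as usual its eigenfunctions are the $G$-invariant eigenfunctions on $M\times X$. If $x\in X$ has stabilizer $H$, then each $G$-orbit in $M\times Gx$ meets $M\times\{x\}$ in a single $H$-orbit. So $M\times_GX$ has one connected component for each orbit $Gx$, and that component is $M/H$.

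\begin{prop}\label{prop:geom}
If $G$ acts faithfully on $M$ and $X,Y$ is an unbalanced pair, then $M\times_GX$ and $M\times_GY$ are isospectral, have equally many components, and are not isometric.
\end{prop}

\begin{proof}
Let $E$ be the $\lambda$-eigenspace of the Laplacian on $M$, with the action $(gf)(p)=f(g^{-1}p)$. A $\lambda$-eigenfunction on $M\times_GX$ is a family $(f_x)_{x\in X}$ of elements of $E$ with $f_{gx}=gf_x$. Given such a family, put $f'_y=\sum_x a_{y,x}f_x\in E$. By \eqref{eq:inv},
\[
f'_{gy}=\sum_x a_{gy,gx}\,f_{gx}=\sum_x a_{y,x}\,gf_x=gf'_y,
\]
so $(f'_y)_{y\in Y}$ is a $\lambda$-eigenfunction on $M\times_GY$. The matrix $A^{-1}$ gives the inverse map, and hence the spectra agree. The same argument, with $E$ replaced by the constant functions, shows that $X$ and $Y$ have equally many orbits.

Since $M$ is connected, an isometry other than the identity fixes only a set of measure zero. Thus every $H\le G$ acts freely almost everywhere, and $\vol(M/H)=\vol(M)/|H|$. The orbits of size $k$ therefore correspond exactly to the components of volume $k\vol(M)/|G|$. For some $k$, the two spaces have different numbers of these.
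\end{proof}

\section{Construction of unbalanced pairs}\label{sec:con}

Let $n=|G|$ and $m\ge1$. The group $G$ acts on the additive group $F$ of all functions $G\to\Z_m$ by $(gu)(h)=u(g^{-1}h)$. Define the $G$-sets
\[
X_m=\Bigl\{x\in F:\ \sum_{h\in G}x(h)=0\Bigr\},
\qquad
Y_m=F/\{\text{constant functions}\}.
\]

\subsection{The dual pair}

\begin{prop}\label{prop:pair}
For every $m$ there is a transplantation matrix from $X_m$ to $Y_m$, and
\[
|X_m^G|=|\Hom(\Z_n,\Z_m)|,\qquad |Y_m^G|=|\Hom(G,\Z_m)|.
\]
\end{prop}

\begin{proof}
For $x\in X_m$ and $y\in Y_m$ set
\[
a_{y,x}=\exp\Bigl(\frac{2\pi i}{m}\sum_{h\in G}x(h)y(h)\Bigr).
\]
Adding a constant to $y$ does not change this, because $x$ has sum zero. Translating $x$ and $y$ by $g$ only reorders the sum, so \eqref{eq:inv} holds.

Represent each class in $Y_m$ by its unique member $y$ with $y(e)=0$. Restriction to $G\setminus\{e\}$ then identifies both $X_m$ and $Y_m$ with $\Z_m^{n-1}$, and $(a_{y,x})$ becomes the ordinary Fourier matrix of $\Z_m^{n-1}$. It is invertible, since
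\[
\sum_x a_{y,x}\overline{a_{y',x}}
=\prod_{h\ne e}\ \sum_{t\in\Z_m}\exp\Bigl(\frac{2\pi i}{m}\,t\bigl(y(h)-y'(h)\bigr)\Bigr)
=m^{n-1}\delta_{y,y'}.
\]

A point of $X_m$ is fixed precisely when it is a constant $c$. The constants with sum zero are those with $nc=0$, and these correspond to the homomorphisms $\Z_n\to\Z_m$.

The class of $y$ is fixed precisely when, for every $g$, the function $h\mapsto y(gh)-y(h)$ is constant. Its value at $h=e$ is $y(g)$, so the condition reads $y(gh)=y(g)+y(h)$ for all $g,h$. In other words, $y$ is a homomorphism $G\to\Z_m$.
\end{proof}

\subsection{Non-cyclic groups}

\begin{thm}\label{thm:unb}
If $G$ is not cyclic, then $X_m,Y_m$ is an unbalanced pair for some $m\le n$.
\end{thm}

\begin{proof}
For a finite group $\Gamma$, let $s_d(\Gamma)$ be the number of surjective homomorphisms $\Gamma\to\Z_d$. Sorting homomorphisms by their images gives
\[
|\Hom(\Gamma,\Z_m)|=\sum_{d\mid m}s_d(\Gamma).
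\]
As $G$ is non-cyclic of order $n$, we have $s_n(G)=0\ne s_n(\Z_n)$. Let $m$ be the least positive integer with $s_m(G)\ne s_m(\Z_n)$. The sums for $\Gamma=G$ and $\Gamma=\Z_n$ then differ in exactly one term. By Proposition~\ref{prop:pair}, $X_m$ and $Y_m$ admit a transplantation matrix and have different numbers of orbits of size one.
\end{proof}

Proposition~\ref{prop:geom} now gives the statement in the introduction, the $H_i$ and $K_i$ being the stabilizers of orbit representatives in $X_m$ and $Y_m$.

\begin{cor}\label{cor:main}
Suppose that a finite non-cyclic group $G$ acts faithfully by isometries on a compact connected Riemannian manifold or orbifold $M$. For $m$ as in Theorem~\ref{thm:unb}, the spaces
\[
M\times_GX_m=\bigsqcup_{i=1}^rM/H_i
\qquad\text{and}\qquad
M\times_GY_m=\bigsqcup_{i=1}^rM/K_i
\]
are isospectral and not isometric.
\end{cor}

The result on covers follows as in \cite{Par}. Here, as there, covers need not be connected, and for an orbifold $\pi_1$ means the orbifold fundamental group.

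\begin{cor}
Let $M$ be a compact connected Riemannian manifold or orbifold. If $\pi_1(M)$ maps onto a finite non-cyclic group $G$, then $M$ has two finite covers which are isospectral and not isometric.
\end{cor}

\begin{proof}
The kernel of $\pi_1(M)\to G$ defines a compact connected cover $N$ of $M$, on which the deck group $G$ acts faithfully by isometries. Apply Corollary~\ref{cor:main} to $N$. Both $N\times_GX_m$ and $N\times_GY_m$ are finite covers of $N/G=M$.
\end{proof}

\section{Generalizations}\label{sec:gen}

The Laplacian entered only through the $G$-invariance of its eigenspaces, and we never needed these to be finite dimensional. The unitary matrix $m^{-(n-1)/2}(a_{y,x})$ therefore transplants the eigenvectors of any linear operator commuting with $G$, for example the Hodge Laplacian on forms.

The price of a uniform construction is size: our sets have $m^{n-1}$ points, in general far more than those of \cite{Par}. Smaller pairs may be obtained by using functions on a smaller $G$-set in place of functions on $G$; the Fourier matrix is again a transplantation matrix. For instance, let $G=S_3$ act on three letters and take $m=3$. The functions with sum zero form orbits of sizes $1,1,1,6$, and the functions modulo constants form orbits of sizes $1,2,3,3$. Removing one fixed point from each leaves the pair for $S_3$ which \cite{Par} credits to Hillairet \cite{Hil}.

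Finally, the argument reverses the role of Artin's theorem. Since $|X_m^G|\ne|Y_m^G|$, the isomorphism $\C[X_m]\cong\C[Y_m]$ expresses the trivial character of a non-cyclic group as a rational combination of characters $\Ind_H^G\mathbf 1$ with $H\ne G$. By induction on $|G|$, cyclic subgroups $H$ suffice. So Artin's identity, with rational coefficients, is a consequence of the construction.

\end{document}
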